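# Props, wheeled props and multi-oriented props: a classification of Koszul graph operads over any ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stoeckl proved that the groupoid-coloured operads governing props and wheeled props are Koszul in characteristic zero. We consider all operads of coloured, possibly disconnected graphs obtained by forbidding wheels in a family of orientations, and we determine which are Koszul. If the family reduces to a single partial orientation, the operad is Koszul over every commutative ring, and we give its Koszul dual and minimal model in closed form. In every other case the operad has no quadratic presentation, and the chain complex of every finite flag complex is a summand of its bar construction. In particular, the operad governing multi-oriented props is Koszul exactly when at most one direction is required to be wheel-free.

## 1. Introduction

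### 1.1. Previous results

Koszulness of the standard operads of *connected* graphs, such as those governing modular operads and properads, is due to Ward [W], Batanin–Markl [BM] and Kaufmann–Ward [KW1]. For disconnected graphs, the best results I know are the following. Both are over a field of characteristic zero.

* Stoeckl [St] proved, using Gröbner bases, that the operads $\mathbb P$ and $\mathbb W$ governing non-unital props and wheeled props are Koszul. He left open a combinatorial description of their minimal models [St, §7]. He also proposed Merkulov's multi-oriented props [M] as a further target [St, §6.6].
* Kaufmann and Ward [KW2] proved, using a distributive law, that the operad $\mathcal{SM}$ governing Schwarz modular operads is Koszul. Their method also applies to $\mathbb W$, but not to $\mathbb P$.

There are related results in poset topology. Jenča and Sarkoci [JS] proved that the proper part of the lattice of order congruences of a finite poset is homotopy equivalent to a wedge of spheres, counted by cyclic classes of linear extensions. Schweig and Woodroofe [SW] proved that this lattice is shellable.

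### 1.2. The operads

Let $C$ be a set of colours with an involution $c\mapsto\bar c$. Let $\mathbb V$ be a small version of the groupoid of finite $C$-coloured sets.

A *graph* with vertices $X_1,\dots,X_n\in\mathbb V$, where $n\ge1$, and output $Y\in\mathbb V$ consists of two pieces of data:

* a set of disjoint pairs in $X_1\sqcup\dots\sqcup X_n$, called *edges*, each with colours of the form $c,\bar c$;
* a colour-preserving bijection from $Y$ to the unpaired elements, called *legs*.

Graphs may be disconnected and may have loops. A *corolla* is a graph with one vertex and no edges. An edge traversed from its half of colour $c$ to its other half *reads* $c$.

An *orientation* is a subset $A\subseteq C$ with $A\cap\bar A=\varnothing$. It directs those edges which read a colour of $A$ in one direction. Fix a set $\mathcal A$ of orientations. A finite set of colours is *forbidden* if it lies in $A$ or $\bar A$ for some $A\in\mathcal A$. A *wheel* is a cycle, possibly a loop, which reads a forbidden set when traversed once around. A graph is *admissible* if it has no wheel.

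Admissible graphs are closed under substitution into vertices. Indeed, a wheel in a composite either lies in an inner graph, or projects to a closed walk in the outer graph, and that walk contains a wheel.

For a commutative ring $R$, let $\mathcal O_R=\mathcal O_R(C,\mathcal A)$ be the non-unital $\mathbb V$-coloured operad with basis the admissible graphs other than corollas. Composition is substitution.

We call $\mathcal A$ *principal* if it has the same admissible graphs as $\{D\}$ for some orientation $D$, possibly empty. The following are examples.

| $C$ | $\mathcal A$ | algebras (non-unital) |
|---|---|---|
| $\mathfrak C\times\{\mathrm{in},\mathrm{out}\}$ | $\{\mathfrak C\times\{\mathrm{out}\}\}$ | props |
| $\mathfrak C\times\{\mathrm{in},\mathrm{out}\}$ | $\{\varnothing\}$ | wheeled props |
| $\mathfrak C\times\{\mathrm{in},\mathrm{out}\}$ | $\{\mathfrak C'\times\{\mathrm{out}\}\}$ | props with traces on $\mathfrak C\setminus\mathfrak C'$ |
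| a point | $\{\varnothing\}$ | Schwarz modular operads |
| $\{\pm\}^k$, with $\bar c=-c$ | $\{A_1,\dots,A_l\}$, where $A_i=\{c:c_i=+\}$ | multi-oriented props with $k$ directions, $l$ of them wheel-free |

An operad is *Koszul* if it has a quadratic presentation and, in each weight $w$, the homology of its bar construction is concentrated in degree $w$. Over a field of characteristic zero this is the definition in [St].

### 1.3. New results

**Theorem A (classification).** *For any $(C,\mathcal A)$, the following are equivalent.*

1. *$\mathcal A$ is principal.*
2. *$\mathcal O_R$ is Koszul for every commutative ring $R$.*
3. *$\mathcal O_R$ has a quadratic presentation for some nonzero commutative ring $R$.*

The bar construction of $\mathcal O_{\mathbb Z}$ is a direct sum of complexes $B(G)$, one for each basis graph $G$ (see §2). Theorem A follows from two more precise statements about these complexes.

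First let $\mathcal A=\{D\}$. Call an edge *directed* if $D$ directs it, and *free* otherwise. For an admissible graph $G$ with $n$ vertices and set of free edges $F$, put
$$w(G)=n-1+|F|.$$
Call $G$ *reduced* if all its free edges are loops. Let $L(G)$ be the set of *linear extensions* of $G$: the words that list each vertex once, so that every directed edge points to the right.

Suppose $G=G_1\sqcup G_2$ with both parts nonempty. For $u\in L(G_1)$ and $v\in L(G_2)$, let $u*v\in\mathbb ZL(G)$ be the sum of all shuffles of $u$ and $v$, each with the sign of its permutation. Let $\mathrm{Sh}(G)$ be the span of these elements, over all such splittings.

**Theorem B (the Koszul dual).** *Let $\mathcal A=\{D\}$. If $G$ is not reduced, then $B(G)$ is acyclic. If $G$ is reduced, then the homology of $B(G)$ is free abelian and concentrated in degree $w(G)$, where it is naturally isomorphic to*
$$\Lambda^{|F|}(\mathbb ZF)\otimes\bigl(\mathbb ZL(G)/\mathrm{Sh}(G)\bigr).$$

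Theorem 5.1 gives the resulting minimal model, including its differential. For example, a homotopy prop has one operation for each acyclic graph with a linear extension. These operations satisfy the $A_\infty$-relations and vanish on shuffles.

Recall that a simplicial complex is *flag* if all its minimal non-faces have two elements.

**Theorem C (universality).** *Suppose $\mathcal A$ is not principal. For every nonempty finite flag complex $\Sigma$ there is a connected admissible graph $G$ with an isomorphism of complexes*
$$B_\bullet(G)\cong\widetilde C_{\bullet-2}(\Sigma;\mathbb Z).$$

**Corollary D.** *Over any nonzero commutative ring, the operad governing multi-oriented props with $l$ wheel-free directions is Koszul if and only if $l\le1$. For $l\ge2$ it is not quadratic, and it needs generators of unbounded arity. In that case its integral bar homology contains every finitely generated abelian group as a summand in each degree $p\ge3$. The assertions for $l\geq 2$ also hold for multi-oriented properads.*

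Thus the theorems of [St] and [KW2] extend to all coefficient rings and to all principal families, and they extend to no other family. The proofs use neither of those theorems.

The description of bar constructions by nested graphs follows [W, KW1]. The reduction at a source vertex in Lemma 4.2 is adapted from the recursion in [JS]. The presentation by shuffles is modelled on $C_\infty$-algebras [LV, §13.1].

## 2. Nestings and the bar construction

Let $G$ be an admissible graph which is not a corolla. A *nest* of $G$ is a subgraph which is not a corolla. It need not be connected or induced. We write $G/H$ for the graph obtained by collapsing a nest $H$ to a vertex; only the edges of $H$ disappear.

Let $\mathcal N$ be a set of nests containing $G$, any two of which are nested or vertex-disjoint. For $H\in\mathcal N$, form $H/\mathcal N$ from $H$ by collapsing the maximal members of $\mathcal N$ properly contained in $H$. This graph is never a corolla. We call $\mathcal N$ a *nesting* if every $H/\mathcal N$ is admissible.

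By closure under substitution, deleting a member other than $G$ from a nesting gives a nesting. So the sets $\mathcal N\setminus\{G\}$ form a simplicial complex $N(G)$. In particular, $G/H$ is admissible for each vertex $H$ of $N(G)$.

**Lemma 2.1.** *The free operad on the underlying collection of $\mathcal O_R$ has as a basis the nestings of the basis graphs $G$.*

*Proof.* The free operad is spanned by leaf-labelled trees with nodes decorated by graphs, modulo moving isomorphisms of $\mathbb V$ across internal edges. Such a tree has a composite $G$, and the subtrees at its nodes give a nesting of $G$.

The decorations identify the colour of each internal edge with the set of legs of the corresponding nest. Exactly one isomorphism on that edge turns this identification into the identity. After these isomorphisms are applied, the node $H$ is decorated by $H/\mathcal N$. Hence the groupoid acts freely, and its orbits are the nestings. Leaf-labelled trees without nullary nodes have no automorphisms, so there are no further identifications. ∎

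The bar construction of $\mathcal O_R$ is therefore $\bigoplus_G R\otimes B(G)$. Here $B_p(G)$ is spanned by the exterior products $H_1\wedge\dots\wedge H_p$ of the members of a nesting of $G$, and
$$d=\sum_{H\ne G}\iota_H .$$
The operator $\iota_H$ moves $H$ to the front and deletes it, and gives zero if $H$ is absent. Writing $G$ last shows that
$$B_\bullet(G)\cong\widetilde C_{\bullet-2}(N(G);\mathbb Z).\tag{1}$$

For each vertex $H$ of $N(G)$, the cooperad structure has a component
$$\Delta_H:B(G)\to B(G/H)\otimes B(H).$$
It kills nestings that do not contain $H$. Otherwise it sends $\xi'\wedge\xi''$ to $\xi'\otimes\xi''$, where $\xi''$ is the product of the members contained in $H$.

**In §§3–5 we assume $\mathcal A=\{D\}$.** The weight $w$ is then positive on basis graphs and additive under substitution. Hence $B_p(G)=0$ for $p>w(G)$. Put
$$K(G)=\ker\bigl(d:B_{w(G)}(G)\to B_{w(G)-1}(G)\bigr).$$
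This is the top homology group of $B(G)$, and it is free abelian.

## 3. The cycle of a linear extension

Let $G$ be reduced and let $\ell=v_1\cdots v_n\in L(G)$. Define an auxiliary connected graph $\Gamma_\ell$ on the same vertices. Its edges are the free loops of $G$ and new edges $g_j$ joining $v_j$ to $v_{j+1}$, for $1\le j<n$. It has $w(G)$ edges.

A *tube* is a connected subgraph $J\subseteq\Gamma_\ell$ with at least one edge. It determines a nest $\hat J$ of $G$, consisting of the vertices of $J$, the loops of $J$, and all directed edges between these vertices. Both $\hat J$ and $G/\hat J$ are reduced. They inherit linear extensions $\ell|J$ and $\ell/J$, whose auxiliary graphs are $J$ and $\Gamma_\ell/J$.

A *tubing* is a set of tubes containing $\Gamma_\ell$, any two of which are nested or vertex-disjoint. The corresponding nests form a nesting of $G$, because each quotient inherits a linear extension from $\ell$.

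In a tubing, each edge is *owned* by the smallest tube containing it. Every tube owns at least one edge. A tubing is *full* if every tube owns exactly one.

Let $\omega$ be the exterior product of all edges of $\Gamma_\ell$ in some order. For a full tubing $T$, let $\omega_T\in B_{w(G)}(G)$ be obtained from $\omega$ by replacing each edge by $\hat J$, where $J$ is its owner. Define
$$\zeta(\ell,\omega)=\sum_{T\text{ full}}\omega_T,$$
and extend linearly in $\omega$.

**Lemma 3.1.** *We have $\zeta(\ell,\omega)\in K(G)$.*

*Proof.* Deleting a proper tube from a full tubing leaves a tubing in which one tube $P$ owns two edges $e,f$. This tubing has exactly two full refinements. In each, the new tube consists of one of $e,f$ together with the maximal members properly inside $P$ that meet that edge.

Write $\omega=e\wedge f\wedge\omega_0$. The two refinements contribute $\hat J_e\wedge\hat P\wedge\xi$ and $\hat P\wedge\hat J_f\wedge\xi$, with the same $\xi$. Deleting the new nests gives $\hat P\wedge\xi$ and $-\hat P\wedge\xi$, which cancel. ∎

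A full tubing containing a proper tube $J$ is the same as a pair of full tubings, of $\Gamma_\ell/J$ and of $J$. Therefore
$$\Delta_{\hat J}\,\zeta(\ell,\omega'\wedge\omega'')=\zeta(\ell/J,\omega')\otimes\zeta(\ell|J,\omega''),\tag{2}$$
where $\omega''$ is a product of the edges of $J$. Likewise, for a proper tube consisting of one edge $e$,
$$\iota_{\hat e}\,\zeta(\ell,e\wedge\omega')=\zeta(\ell/e,\omega').\tag{3}$$
In (3) the remaining nests are viewed in $G/\hat e$. If $H$ is not of the form $\hat J$, then both $\Delta_H$ and $\iota_H$ kill $\zeta(\ell,\omega)$.

Given an ordering $e_1,\dots,e_r$ of the free loops, we abbreviate
$$\zeta_\ell=\zeta(\ell,\;e_1\wedge\dots\wedge e_r\wedge g_1\wedge\dots\wedge g_{n-1}).$$

## 4. Proof of Theorem B

We use the following reduction twice. Suppose $w(G)\ge2$. Let $\mathcal H$ be a set of vertices of $N(G)$, each of weight one, no two of which lie in a common nesting. The nestings that avoid $\mathcal H$ span a subcomplex $B'\subseteq B(G)$.

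A member of weight one contains no other member of a nesting. So the nestings containing a given $H\in\mathcal H$ correspond to the nestings of $G/H$. We obtain an exact sequence
$$0\to B'\to B(G)\xrightarrow{\ \rho=(\iota_H)\ }\bigoplus_{H\in\mathcal H}B(G/H)\to0,\tag{4}$$
in which $\rho$ has degree $-1$ and anticommutes with $d$. If $B'$ is acyclic, then $\rho$ induces an isomorphism on homology.

### 4.1. Free edges

**Lemma 4.1.** *Let $w(G)\ge2$ and let $e$ be a free edge. If $e$ is a loop, let $\mathcal H$ consist of the nest formed by $e$ and its vertex. Otherwise let $\mathcal H=\varnothing$. Then $B'$ is acyclic.*

*Proof.* Let $G\setminus e$ be obtained by cutting $e$ into two legs. If $\mathcal N$ avoids $\mathcal H$, then no member of $\mathcal N$ becomes a corolla when $e$ is cut. Free edges do not affect admissibility, so
$$\pi\mathcal N=\{H\setminus e:H\in\mathcal N\}$$
is a nesting of $G\setminus e$. Filter $B'$ by $|\pi\mathcal N|$. The associated graded complex splits according to the value $\mathcal M=\pi\mathcal N$.

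Let $H_1\subsetneq\dots\subsetneq H_r=G\setminus e$ be the members of $\mathcal M$ that contain both ends of $e$. Considering the smallest member of $\mathcal N$ that contains $e$, we see that the nestings over $\mathcal M$ are the following, for $1\le i\le r$:

* $\mathcal X_i$, obtained from $\mathcal M$ by adding $e$ to each of $H_i,\dots,H_r$;
* $\mathcal Y_i=\mathcal X_i\cup\{H_i\}$.

The graded differential kills each $\mathcal X_i$. It sends $\mathcal Y_i$ to $\pm\mathcal X_i\pm\mathcal X_{i+1}$, where $\mathcal X_{r+1}=0$. This matrix is triangular with diagonal entries $\pm1$, so each graded piece is acyclic over $\mathbb Z$. ∎

### 4.2. Source vertices

In this subsection $G$ has no free edges, so it is an acyclic directed graph. Every member $H$ of a nesting is an induced subgraph, since $G/H$ has no loops. We identify such nests with their vertex sets.

Fix a source $a$, meaning a vertex with no incoming edge. Write $G/ab$ for $G/\{a,b\}$. Sums over $b$ range over the vertices $b\ne a$ for which $G/ab$ is acyclic.

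**Lemma 4.2.** *Let $n\ge3$, and let $\mathcal H$ be the set of these pairs $\{a,b\}$. Then $B'$ is acyclic.*

*Proof.* For a nesting $\mathcal N$ avoiding $\mathcal H$, let $P$ be its smallest member containing $a$. Then $|P|\ge3$. Deleting a member either preserves $P$ or enlarges it. Filtering by $|P|$ gives a graded complex with one summand for each $P$, and the differential on that summand is $\sum_{H\ne G,P}\iota_H$.

Put $Q=P\setminus\{a\}$. We claim that $\mathcal N\cup\{Q\}$ is a nesting. Every member properly inside $P$ omits $a$, so it lies in $Q$. Every other member contains $P$ or is disjoint from it. If $Q\notin\mathcal N$, adding $Q$ replaces the quotient $P/\mathcal N$ by two graphs. One is $P/\mathcal N$ with $a$ deleted. The other has two vertices, and all its edges leave $a$. Both are acyclic, which proves the claim.

Hence $\xi\mapsto Q\wedge\xi$ is a contracting homotopy of the summand. ∎

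For $n\ge2$, define $\delta:\mathbb ZL(G)\to\bigoplus_b\mathbb ZL(G/ab)$ by
$$\delta(v_1\cdots v_n)=\sum_{j:\ a\in\{v_j,v_{j+1}\}}(-1)^{j-1}\,v_1\cdots v_{j-1}\,\{v_j,v_{j+1}\}\,v_{j+2}\cdots v_n .$$
For $n\ge3$, equation (3) gives
$$\rho\circ\zeta=\zeta\circ\delta,\tag{5}$$
where $\zeta$ denotes the linear map $\ell\mapsto\zeta_\ell$.

**Lemma 4.3.** *The map $\delta$ is surjective, and $\delta^{-1}\bigl(\bigoplus_b\mathrm{Sh}(G/ab)\bigr)=\mathrm{Sh}(G)$.*

*Proof.* Fix a linear extension $u=u_1\cdots u_{n-1}$ of $G$ with $a$ deleted. Let $q$ be the least index for which there is an edge $a\to u_q$. Put $q=n$ if $a$ is isolated.

For $1\le j\le q$, let $\ell_j$ be $u$ with $a$ inserted in position $j$. For $1\le j\le\min(q,n-1)$, let $[j]$ be $u$ with $u_j$ replaced by $\{a,u_j\}$. As $u$ varies, these words list the bases of the source and target of $\delta$ exactly once. With the convention $[0]=[n]=0$, we have
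$$\delta\ell_j=(-1)^{j-1}\bigl([j]-[j-1]\bigr).$$
So $\delta$ is surjective. It is injective unless $a$ is isolated. In that case its kernel is spanned by the elements $\sum_j(-1)^{j-1}\ell_j=a*u$. In all cases $\ker\delta\subseteq\mathrm{Sh}(G)$.

Now let $G=G_1\sqcup G_2$ with $a\in G_1$, and let $u\in L(G_1)$ and $v\in L(G_2)$. We claim that
$$\delta(u*v)=(\delta u)*v,\tag{6}$$
where $\delta u=0$ if $u=a$.

The terms merging $a$ with a letter of $v$ cancel in pairs. Indeed, exchanging those two adjacent letters reverses the sign of the shuffle and leaves the merged word and the position unchanged.

Consider next a term merging $u_j$ and $u_{j+1}$, preceded by $h$ letters of $v$. Its position contributes $(-1)^{j+h-1}$, and merging changes the sign of the shuffle by $(-1)^h$. Its coefficient is therefore $(-1)^{j-1}$ times the sign of the merged shuffle. This proves (6).

Since $u*v=\pm v*u$, equation (6) shows that $\delta$ maps $\mathrm{Sh}(G)$ into $\bigoplus_b\mathrm{Sh}(G/ab)$. Every splitting of $G/ab$ has the form $(G_1/ab)\sqcup G_2$ for a splitting of $G$, and $\delta$ is surjective for $G_1$. So $\delta$ maps $\mathrm{Sh}(G)$ onto $\bigoplus_b\mathrm{Sh}(G/ab)$. Together with $\ker\delta\subseteq\mathrm{Sh}(G)$, this proves the lemma. ∎

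### 4.3. Conclusion

A non-reduced graph has weight at least two. Its complex $B(G)$ is acyclic by Lemma 4.1 with $\mathcal H=\varnothing$.

For reduced $G$ we prove the following by induction on $w(G)$:

> The homology of $B(G)$ is concentrated in degree $w(G)$, and $\zeta:\mathbb ZL(G)\to K(G)$ is surjective with kernel $\mathrm{Sh}(G)$.

If $w(G)=1$, then $B(G)=\mathbb Z$ in degree one, and every $\zeta_\ell$ is the generator $G$. There is only one linear extension unless $G$ consists of two isolated vertices $a,b$. In that case the kernel is spanned by $ab-ba=a*b$.

Let $w(G)\ge2$. If $G$ has a free loop, apply (4) and Lemma 4.1 to the first loop $e_1$. Collapsing it changes neither $L(G)$ nor $\mathrm{Sh}(G)$, and $\rho\zeta_\ell=\zeta_\ell$ by (3). So the statement follows from the statement for $G/\hat e_1$.

If $G$ has no free edges, then (4) and Lemma 4.2 give the concentration of homology and an isomorphism $\rho:K(G)\to\bigoplus_bK(G/ab)$. The assertion about $\zeta$ follows from (5), Lemma 4.3 and induction.

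Finally, $\zeta_\ell$ is alternating in the order of the loops and involves no other choice. This gives the natural isomorphism in Theorem B. ∎

**Remark.** If $G$ is connected and reduced, the $\zeta_\ell$ form a basis of $K(G)$. For wheeled props and Schwarz modular operads, $K(G)$ has rank $(n-1)!$ if every edge is a loop, and is zero otherwise. For props, the recursion $\operatorname{rk}K(G)=\sum_b\operatorname{rk}K(G/ab)$ is the one that counts cyclic classes of linear extensions in [JS].

## 5. Koszulness and the minimal model

**Theorem 5.1.** *Let $\mathcal A=\{D\}$. For every commutative ring $R$, the operad $\mathcal O_R$ is Koszul. It has a resolution $\mathcal O_\infty\xrightarrow{\sim}\mathcal O_R$ which is free as a graded operad on the following collection.*

*The collection is spanned by symbols $m(G,\ell,\omega)$ of degree $w(G)-1$, where $G$ is reduced and not a corolla. They are linear in $\omega$ and natural under isomorphisms. Their only relations are the elements of $\mathrm{Sh}(G)$, with $\omega$ chosen as in the definition of $\zeta_\ell$. The differential is*
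$$\partial m(G,\ell,\omega)=\sum_{J\subsetneq\Gamma_\ell}(-1)^{|\omega'|}\;m(G/\hat J,\ell/J,\omega')\circ_J m(\hat J,\ell|J,\omega'').\tag{7}$$
*The sum is over proper tubes. We write $\omega=\omega'\wedge\omega''$ with $\omega''$ a product of the edges of $J$, and $\circ_J$ is composition at the collapsed vertex.*

*Proof.* Work first over $\mathbb Z$. The complexes $B(G)$ and their homology groups are free. By the Künneth theorem, the top-degree cycles of $B(G/H)\otimes B(H)$ are $K(G/H)\otimes K(H)$. So $K$ is a subcooperad of $B$. By Theorem B, the inclusion is a quasi-isomorphism.

For $M=K$ or $M=B$, the argument of Lemma 2.1 identifies the $G$-component of the cobar construction with the finite sum
$$\Omega M(G)=\bigoplus_{\mathcal N}\ \bigotimes_{H\in\mathcal N}s^{-1}M(H/\mathcal N).$$
Filtering by $|\mathcal N|$ and applying the Künneth theorem shows that $\Omega K\to\Omega B$ is a quasi-isomorphism.

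The complex $\Omega B(G)$ has a basis of pairs of nestings $\mathcal N\subseteq\mathcal N'$. Filter it by $|\mathcal N'|$. For fixed $\mathcal N'$, the graded differential adds a member of $\mathcal N'\setminus\mathcal N$ to $\mathcal N$. Up to regrading, this is the augmented cochain complex of the simplex on $\mathcal N'\setminus\{G\}$. It is acyclic unless $\mathcal N'=\{G\}$. The remaining generator maps to $G$ under the counit $\Omega B\to\mathcal O_{\mathbb Z}$, so the counit is a quasi-isomorphism.

For each $G$, these quasi-isomorphisms are between bounded complexes of free abelian groups. They are therefore homotopy equivalences, and remain so after tensoring with $R$. Put $\mathcal O_\infty=R\otimes\Omega K$ and $m(G,\ell,\omega)=s^{-1}\zeta(\ell,\omega)$. Theorem B describes the generators. Formula (7) is (2) combined with the cobar sign rule
$$\partial(s^{-1}c)=\sum(-1)^{|c'|}s^{-1}c'\circ s^{-1}c''.$$

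Taking $H_0$ gives a quadratic presentation of $\mathcal O_R$. Its generators are the graphs of weight one. Its relations equate the two-step decompositions of each graph of weight two. The induced weight grading is $w$, and $R\otimes B(G)$ has homology only in degree $w(G)$. Hence $\mathcal O_R$ is Koszul. ∎

For props, wheeled props and Schwarz modular operads, this quadratic presentation is the one that defines $\mathbb P$, $\mathbb W$ and $\mathcal{SM}$ in [St, KW2]. So our operads agree with theirs.

The resolution is minimal in the sense that its differential is decomposable. We make no cofibrancy claim when $\mathbb Q\not\subseteq R$; that already fails for $C_\infty$.

**Corollary 5.2 (homotopy props).** *A $\mathbb P_\infty$-algebra is a functor $M$ from $\mathbb V$ to chain complexes with the following structure. For each acyclic graph $G$ with $n\ge2$ vertices $X_v$ and output $Y$, and each $\ell\in L(G)$, there is a map*
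$$m_{G,\ell}:\bigotimes_vM(X_v)\to M(Y)$$
*of degree $n-2$, natural under isomorphisms of $(G,\ell)$. The linear map $\ell\mapsto m_{G,\ell}$ vanishes on $\mathrm{Sh}(G)$, and*
$$[d,m_{G,\ell}]=\sum_{\substack{p+q+r=n\\2\le q<n}}(-1)^{p+qr}\,m_{G/I,\,\ell/I}\circ_I m_{G|I,\,\ell|I},$$
*where $I$ consists of the letters in positions $p+1,\dots,p+q$ of $\ell$.*

*Proof.* There are no free edges, so tubes are intervals. Moving the $q-1$ edges of the interval past the last $r$ edges gives the sign $(-1)^{(q-1)r}$. Also $|\omega'|=p+r$. Substituting into (7) gives the formula. ∎

## 6. Proof of Theorem C

### 6.1. Four obstructions

**Lemma 6.1.** *Suppose $\mathcal A$ is not principal. Then there are distinct colours $c_1,\bar c_1,\dots,c_k,\bar c_k$ whose maximal forbidden subsets are, up to the involution, given by one of the following lists.*

* *Type I, $k=2$: $\{c_1\}$ and $\{c_2\}$.*
* *Type II, $k=2$: $\{c_1,c_2\}$ and $\{c_1,\bar c_2\}$.*
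* *Type III, $k=3$: $\{c_1,c_2\}$, $\{c_2,c_3\}$ and $\{c_1,\bar c_3\}$.*
* *Type IV, $k\ge3$: all $(k-1)$-element subsets of $\{c_1,\dots,c_k\}$.*

*Proof.* Let $U$ be the set of colours $c$ for which $\{c\}$ is forbidden. It is nonempty, since otherwise $\mathcal A$ is principal. The involution acts freely on $U$. For $c,c'\in U$, write $c\sim c'$ if $\{c,c'\}$ is forbidden. This relation is reflexive and symmetric, and $c\not\sim\bar c$.

Take $c,c'$ in different orbits. If neither of $c\sim c'$ and $c\sim\bar c'$ holds, we have type I. If both hold, we have type II. So assume that exactly one holds for all $c,c'\in U$.

If $\sim$ is not transitive, choose $c_1\sim c_2\sim c_3$ with $c_1\sim\bar c_3$. Our assumption forces these three colours to lie in different orbits. On the six resulting colours the relation is a hexagon, which is type III.

If $\sim$ is transitive, it has exactly two classes, $D$ and $\bar D$, and every forbidden set lies in one of them. Since $\mathcal A$ is not principal, some finite subset of $D$ is not forbidden. A minimal such subset has at least three elements, and gives type IV. ∎

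### 6.2. The graph

Let $\Sigma$ be a flag complex with vertex set $\{1,\dots,m\}$. Place vertices from left to right along a path, the *spine*:
$$s\to z_1\rightsquigarrow x_1\to y_1\to z_2\rightsquigarrow x_2\to y_2\to\dots\to z_m\rightsquigarrow x_m\to y_m\to t.$$
Each straight arrow is an edge reading $c_1$. Each $z_i\rightsquigarrow x_i$ is a path, called a *link*, which reads the word $\alpha$ in the table below.

Add the following further edges, called *chords*:
$$x_i\to y_i,\qquad y_i\to s,\qquad s\to t,\qquad t\to z_i,\qquad x_i\to z_i\qquad(1\le i\le m),$$
$$x_i\to y_j\qquad\text{for all ordered pairs }i\ne j\text{ with }\{i,j\}\notin\Sigma .$$
In the direction of its arrow, a chord reads $f$ if it points to the right, and $b$ if it points to the left. The last two columns of the table are explained in §6.3.

| type | $\alpha$ | $f$ | $b$ | rightward sets | layered sets |
|---|---|---|---|---|---|
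| I | $c_1$ | $c_2$ | $c_2$ | $\{c_1\}$ | $\{c_2\}$ |
| II | $c_2$ | $c_1$ | $\bar c_2$ | $\{c_1,c_2\}$ | $\{c_1,\bar c_2\}$ |
| III | $c_1$ | $c_2$ | $c_3$ | $\{c_1,c_2\}$, $\{c_1,\bar c_3\}$ | $\{c_2,c_3\}$ |
| IV | $c_1\cdots c_{k-1}$ | $c_1$ | $c_k$ | the set omitting $c_k$ | the sets omitting $c_j$, $j<k$ |

Call the resulting connected graph $G$. In all four types:

**(a)** the spine, read from left to right, reads a forbidden set;

**(b)** $\{f,b\}$ is forbidden.

Let $H_i$ be the subgraph induced on $\{x_i,y_i\}$. We show that $i\mapsto H_i$ is an isomorphism $\Sigma\cong N(G)$. By (1), this proves Theorem C.

### 6.3. Which $H_i$ can be collapsed together

For $\sigma\subseteq\{1,\dots,m\}$, let $G_\sigma$ be obtained from $G$ by collapsing each $H_i$ with $i\in\sigma$ to a vertex $h_i$.

**Lemma 6.2.** *The graph $G_\sigma$ is admissible if and only if $\sigma\in\Sigma$. In particular, $G=G_\varnothing$ is admissible.*

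*Proof.* If $\sigma\notin\Sigma$, then $\sigma$ contains a non-edge $\{i,j\}$. The chords $x_i\to y_j$ and $x_j\to y_i$ form a cycle in $G_\sigma$, which is a wheel by (b).

Now let $\sigma\in\Sigma$, and suppose $G_\sigma$ has a wheel. After reversing it if necessary, it reads colours in one of the sets $A$ listed in Lemma 6.1. The table divides these sets into two kinds.

If $A$ is *rightward*, every edge directed by $A$ is directed from left to right. This remains true after collapsing the adjacent pairs $x_i,y_i$. So there is no such wheel.

If $A$ is *layered*, no link can be traversed from $z_i$ to $x_i$ while reading colours in $A$. Moreover, every edge outside the links which $A$ directs is directed as drawn. Arrange the vertices not interior to links in six levels:
$$\{x_i\}_{i\notin\sigma}<\{h_i\}_{i\in\sigma}<\{y_i\}_{i\notin\sigma}<\{s\}<\{t\}<\{z_i\}_{i}.$$
Every edge of $G_\sigma$ outside the links, as drawn, strictly raises the level. Here we use $\sigma\in\Sigma$, which ensures that no chord joins two vertices $h_i,h_j$.

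Interior vertices of links are bivalent, so a wheel using an edge of a link traverses the whole link. It must do so from $x_i$ (or $h_i$) to $z_i$, which also raises the level. Again there is no such wheel. ∎

### 6.4. There are no other nests

**Lemma 6.3.** *Every vertex $H$ of $N(G)$ is one of the $H_i$.*

*Proof.* The graph $G/H$ is admissible, and every single colour used in $G$ is forbidden. So $G/H$ has no loops, and $H$ is induced. Since $G$ has no loops, the vertex set $S$ of $H$ has at least two elements. Since $H\neq G$, the set $S$ is not the whole vertex set.

We use the following property.

> $(\ast)$ If a path has both ends in $S$ and reads a forbidden set, then all its vertices lie in $S$.

Indeed, a subpath that leaves $S$ and first returns to it would give a wheel in $G/H$.

By (a) and $(\ast)$, the set $S$ is an interval of the spine. It therefore cannot contain both $s$ and $t$.

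By (b), property $(\ast)$ applies to all subpaths of the chord paths
$$x_i\to y_i\to s\to t\to z_j .$$
Hence $S$ contains none of the pairs
$$\{s,z_1\},\qquad\{y_m,t\},\qquad\{y_i,z_{i+1}\},\qquad\{x_i,z_i\},$$
because each would force both $s$ and $t$ into $S$.

Nor can $S$ contain two consecutive vertices of a link. In types I–III these would be $z_i$ and $x_i$. In type IV, the link and the chord $x_i\to z_i$ form a cycle reading $c_1\cdots c_k$. Removing the edge between the two consecutive vertices leaves a path reading a forbidden set. By $(\ast)$, the set $S$ would again contain $x_i$ and $z_i$.

Thus the only consecutive pairs that $S$ can contain are the pairs $\{x_i,y_i\}$. These pairs are disjoint and $S$ is an interval, so $S$ is one of them. ∎

Each $H_i$ is admissible, being a subgraph of $G$. So $\{G\}\cup\{H_i:i\in\sigma\}$ is a nesting exactly when $G_\sigma$ is admissible. Lemmas 6.2 and 6.3 now give $N(G)\cong\Sigma$, which proves Theorem C. ∎

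## 7. Proofs of Theorem A and Corollary D

The next proposition rules out every quadratic presentation, including those whose generators are linear combinations of graphs.

**Proposition 7.1.** *If $\mathcal A$ is not principal and $R\ne0$, then $\mathcal O_R$ has no quadratic presentation.*

*Proof.* By §6, there is a graph $G$ for which $N(G)$ consists of two disjoint edges $\sigma$ and $\tau$. Write $\mathcal T$ for the free non-unital operad functor. Using Lemma 2.1, define a linear map $\varphi:\mathcal T(\mathcal O_R)\to R$. It takes the value $1$ on the nestings of $G$ given by nonempty faces of $\sigma$, and $0$ on all other basis elements.

Consider a tree with at least two nodes, decorated by elements of $\mathcal T(\mathcal O_R)$. It gives two elements of $\mathcal T(\mathcal O_R)$: we may graft the decorations together, or evaluate each decoration in $\mathcal O_R$. We claim that

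> $(\dagger)$ $\varphi$ takes the same value on these two elements.

By multilinearity, we may assume that the decorations are basis elements. The two elements are then nestings of the same graph, and the second is a nonempty face of the first. They lie in the same connected component of the nesting complex, which proves $(\dagger)$.

Suppose $\mathcal O_R=\mathcal T(E)/(Q)$ with $Q\subseteq\mathcal T^{(2)}(E)$. Let $\psi$ be the composite
$$\mathcal T(E)\to\mathcal T(\mathcal O_R)\xrightarrow{\varphi}R.$$
The ideal $(Q)$ is homogeneous. Its part in weights at least three is spanned by graftings along trees with at least two nodes, one of which is decorated by an element of $Q$. That decoration evaluates to zero. By $(\dagger)$, the map $\psi$ vanishes on $(Q)\cap\mathcal T^{(\ge3)}(E)$.

The nesting $\sigma$ expresses $G$ as a composite of three graphs. Lift each to $\mathcal T(E)$ and graft the lifts. This gives an element $\xi_\sigma\in\mathcal T^{(\ge3)}(E)$ mapping to $G$, and $\psi(\xi_\sigma)=1$ by $(\dagger)$. In the same way, $\tau$ gives $\xi_\tau\in\mathcal T^{(\ge3)}(E)$ mapping to $G$, with $\psi(\xi_\tau)=0$.

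Then $\xi_\sigma-\xi_\tau$ lies in $(Q)\cap\mathcal T^{(\ge3)}(E)$, but $\psi(\xi_\sigma-\xi_\tau)=1$. This is a contradiction. ∎

**Proof of Theorem A.** Theorem 5.1 gives (1)⇒(2). The implication (2)⇒(3) holds by definition. Proposition 7.1 gives (3)⇒(1). ∎

**Proof of Corollary D.** For $l\le1$ the family is principal. For $l\ge2$, choose colours $c,c'$ whose first two coordinates are $(+,+)$ and $(+,-)$. Both $\{c,c'\}$ and $\{c,\bar c'\}$ are forbidden, so the two-edge cycles reading these sets are both wheels. This is impossible for a single orientation. Theorem A now gives the assertions about Koszulness and quadraticity.

For $l\ge2$, let $\sigma$ be a maximal face of $\Sigma$ in §6. Then $G_\sigma$ is indecomposable, since a decomposition would enlarge the nesting $\sigma$. It has at least $2m+2$ vertices, so generators of unbounded arity are needed.

For $p\ge3$, every finitely generated abelian group is $\widetilde H_{p-2}$ of some nonempty finite simplicial complex. The barycentric subdivision of that complex is flag. Theorem C therefore gives the assertion about bar homology.

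Finally, the operad governing multi-oriented properads is the suboperad spanned by connected graphs. All the graphs $G$, $H_i$ and $G_\sigma$ in §6 are connected. So $N(G)$ is unchanged in this suboperad, and the arguments for $l\ge 2$, including Proposition 7.1, apply without change. ∎
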